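\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dom}{\gamma}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the coarse Erdős--Pósa property\\ of fat and induced thetas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albrechtsen, Bonamy, Bourneuf and Davies~\cite{abbd} proved the coarse Erdős--Pósa theorem for fat cycles,
and conjectured its analogue for planar induced minors. We prove that every graph either contains $k$ pairwise distant $q$-fat models of $K_{2,t}$,
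or $O(t^3k\log(tk))$ balls of radius $O(q)$ that together meet all such models. We also prove the conjecture on induced minors for thetas
with any number of paths of any lengths. The proof rounds a pair of dual linear programs, following the approach of Dvořák~\cite{dvorak}
to distance domination.
\end{abstract}

All graphs are finite and all logarithms are binary. A set of vertices of a graph $G$ is \emph{connected} if it is non-empty and
induces a connected subgraph. For $S\subseteq V(G)$, let $N_r[S]$ be the set of vertices at distance at most $r$ from $S$.
Distances are always measured in $G$.

Consider a family $\FF$ of connected sets. A set $X\subseteq V(G)$ \emph{$r$-dominates} $\FF$ if $N_r[X]$ meets every member of $\FF$,
and a subfamily is \emph{$d$-independent} if its members are pairwise at distance greater than $d$.
We write $\dom_r(\FF)$ for the smallest size of an $r$-dominating set and $\alpha_d(\FF)$ for the largest size of a $d$-independent subfamily.
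In this notation, the theorem of Erdős and Pósa~\cite{ep} says that $\alpha_0(\FF)<k$ implies $\dom_0(\FF)=O(k\log k)$ when $\FF$ consists of the cycles of $G$.
For the minor models of a connected graph $H$, Robertson and Seymour~\cite{rs} showed that $\dom_0$ is bounded by a function of $\alpha_0$ exactly when $H$ is planar.
Cames van Batenburg et al.~\cite{chjr} obtained the bound $O(k\log k)$ in this case as well.

Much recent work concerns positive distances. Ahn et al.~\cite{aghk} treated $1$-independent families of cycles, and
Dujmović et al.~\cite{djmm} treated $d$-independent families of cycles for every $d$. These results were extended to distant long cycles by Chudnovsky et al.~\cite{long},
and to $1$-independent families of planar minor models by Chudnovsky, Reinald and Thomassé~\cite{crt}.

The problem changes when the parts of a single model must also stay apart. Let $q$ be a positive integer.
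A \emph{$q$-fat model} of $H$ consists of connected sets $B_v$ for $v\in V(H)$ and $B_u$--$B_v$ paths $P_{uv}$ for $uv\in E(H)$,
any two of which are at distance at least $q$, except for a path $P_{uv}$ and one of the sets $B_u$, $B_v$.
An \emph{induced model} of $H$ consists of disjoint connected sets $B_v$ such that an edge of $G$ joins $B_u$ and $B_v$ exactly when $uv\in E(H)$.
We identify paths and models with their vertex sets.

A connected graph $H$ has the \emph{coarse Erdős--Pósa property} if there are a constant $c$ and a function $f$ such that for all $G$, $k$ and $q$,
the family $\FF$ of $q$-fat models of $H$ in $G$ satisfies $\alpha_q(\FF)\ge k$ or $\dom_{cq}(\FF)\le f(k)$.
Georgakopoulos and Papasoglu~\cite{gp} conjectured such a statement for fat cycles, and it was recently proved.
\begin{theorem}[Albrechtsen, Bonamy, Bourneuf and Davies~\cite{abbd}]\label{thm-abbd}
The graph $K_3$ has the coarse Erdős--Pósa property.
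\end{theorem}
In contrast to ordinary minors, some planar graphs do not have this property, as shown by Albrechtsen and Davies~\cite{ad}.
This leaves the problem of which ones do. To our knowledge, it has been open already for $K_{2,3}$, although
the structure of graphs with no fat $K_{2,t}$ is understood~\cite{adg}.

For induced models, no exceptions are expected in~\cite{abbd}. Conjecture~12.6 of that paper asserts that for every planar $H$,
either there are $k$ induced models of $H$ pairwise at distance at least $q$, or $f_H(k)$ balls of radius $C_Hq$ meet all induced models of $H$.
Czyżewska et al.~\cite{cmprr} proved the case $q=2$ for long cycles and long thetas, with balls of radius one.

We settle both problems for all thetas. For $t,\ell\ge 2$, let $\Theta_{t,\ell}$ consist of two vertices joined by $t$ internally disjoint paths of length $\ell$.
Thus $\Theta_{t,2}=K_{2,t}$.
\begin{theorem}\label{thm-main}
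Let $t,\ell\ge 2$ and $k,d,q\ge 1$ be integers, let $H$ be a connected graph, and let $G$ be any graph. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $H$ is a minor of $\Theta_{t,\ell}$, $\FF$ is the family of $q$-fat models of $H$ in $G$, and $r=\max(d,(2\ell-1)q)$.
\item[(b)] $H$ is an induced minor of $\Theta_{t,\ell}$, $\FF$ is the family of induced models of $H$ in $G$, and $r=\max(d,\ell)$.
\end{itemize}
Then $\alpha_d(\FF)\ge k$ or $\dom_{24r}(\FF)\le 6000\,t^3k\log(tk)$.
\end{theorem}
In particular, $K_{2,t}$ has the coarse Erdős--Pósa property with $c=72$ for every $t$, and the case $t=2$ gives another proof of Theorem~\ref{thm-abbd}.
Part (b) proves Conjecture~12.6 of~\cite{abbd} for the graphs $H$ it covers, which include all subdivisions of $K_{2,t}$.
The conjecture for general planar $H$ is not resolved here, nor is the coarse Erdős--Pósa property of $K_4$. For $d=1$, our radius is larger than the one in~\cite{cmprr}.

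As we explain in Section~\ref{sec-thetas}, the order $k\log k$ in part (a) cannot be improved if $H$ contains a cycle, and a complete bipartite graph has the
coarse Erdős--Pósa property only if it is planar. Thus Theorem~\ref{thm-main} decides the property for all complete bipartite graphs.

The proof passes through the linear relaxations of the two parameters. Let
\begin{align*}
\dom^\star_R(\FF)&=\min \sum_{v\in V(G)} x_v\\
\text{subject to}&\\
\sum_{v\in N_R[F]} x_v&\ge 1&\text{for all $F\in\FF$}\\
x_v&\ge 0&\text{for all $v\in V(G)$},
\end{align*}
and
\begin{align*}
\alpha^\star_{2R}(\FF)&=\max \sum_{F\in\FF} y_F\\
\text{subject to}&\\
\sum_{F\,:\,v\in N_R[F]} y_F&\le 1&\text{for all $v\in V(G)$}\\
y_F&\ge 0&\text{for all $F\in\FF$}.
\end{align*}
Linear programming duality gives the following.
\begin{observation}\label{obs-dual}
Every family $\FF$ of connected sets satisfies
$$\alpha_{2R}(\FF)\le\alpha^\star_{2R}(\FF)=\dom^\star_R(\FF)\le\dom_R(\FF).$$
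\end{observation}

When $\FF$ consists of single vertices, these are the programs of Dvořák~\cite{dvorak}. Building on Bansal and Umboh~\cite{bu},
he rounded both programs using an orientation that assigns to each vertex a few inneighbors, in such a way that any two close vertices have an inneighbor in common.
We follow the same plan. Our graph is arbitrary, so no such orientation is available in advance. Instead, we use the solutions of the programs to find,
one at a time, members of $\FF$ whose conflicts with the remaining members are controlled by few vertices or have small total weight.
(A similar passage through the fractional optimum appears in Alon's work on $d$-intervals~\cite{alon}.)

We need only one property of $\FF$. Let $Z$ and $C$ be connected sets with $\dist(Z,C)=r$, and let $a_1,\ldots,a_t\in C$ be vertices at distance exactly $r$ from $Z$
and at distance greater than $3r$ from each other. For each $i$, let $L_i$ be a shortest path from $a_i$ to $Z$.
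We call the set $Z\cup C\cup L_1\cup\cdots\cup L_t$ a \emph{$(t,r)$-theta}, and the paths $L_i$ its \emph{legs}.
A family of connected sets is \emph{$(t,r)$-rich} if every $(t,r)$-theta in $G$ contains one of its members as a subset.
The next lemma is proved in Section~\ref{sec-thetas}.
\begin{lemma}\label{lemma-rich}
In both cases of Theorem~\ref{thm-main}, the family $\FF$ is $(t,r)$-rich.
\end{lemma}

For rich families, Theorem~\ref{thm-dom} bounds the domination number in terms of the independence number and the logarithm of the fractional optimum.
Theorem~\ref{thm-ind} bounds the fractional optimum by a polynomial in the independence number. Together they give the following.
\begin{theorem}\label{thm-summary}
Let $t\ge 2$ and $r\ge 1$ be integers and let $\FF$ be a non-empty $(t,r)$-rich family. Then
$$\dom^\star_{5r}(\FF)=\alpha^\star_{10r}(\FF)<2^{19}t^3(\alpha_r(\FF)+1)^2$$
and
$$\dom_{24r}(\FF)\le 320\,t^3\log\bigl(56t^2\dom^\star_{5r}(\FF)\bigr)\,\alpha_r(\FF).$$
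\end{theorem}
We have not optimized the constants, and the proof does not give a polynomial-time algorithm.

\section{Thetas and models}\label{sec-thetas}

We first check that the families in Theorem~\ref{thm-main} are rich.

\begin{proof}[Proof of Lemma~\ref{lemma-rich}]
Since $H$ is connected, its models are connected sets. Consider a $(t,r)$-theta, with the notation above. Distinct legs are at distance greater than $r$.
On each leg, the vertex $j$ steps from $Z$ is at distance exactly $j$ from $Z$ and $r-j$ from $C$.

In case (a), cut each leg into $2\ell-1$ consecutive subpaths of length at least $q$. Take $Z$, $C$ and the even-numbered subpaths as the sets $B_v$,
and the odd-numbered subpaths as the paths $P_{uv}$. This is a $q$-fat model of $\Theta_{t,\ell}$.
It contains a $q$-fat model of every minor of $\Theta_{t,\ell}$: to delete a vertex or an edge, we discard the corresponding parts, and to contract $uv$,
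we replace $B_u$ and $B_v$ by $B_u\cup P_{uv}\cup B_v$ and discard parallel paths.

In case (b), we have $r\ge\ell\ge 2$. Contracting $Z$ and $C$ in the subgraph induced by the theta gives $\Theta_{t,r}$, which contracts to $\Theta_{t,\ell}$.
Hence the theta contains an induced model of $H$.
\end{proof}

The two lower bounds mentioned in the introduction come from the classical ones by subdividing edges, as in~\cite{aghk}.
Let $G$ arise from a graph $G_0$ by replacing each edge with a path of length $m>\max(2g,3q)$, and suppose that $X$ $g$-dominates the $q$-fat models of $H$ in $G$.
Move each vertex of $X$ to a nearest vertex of $G_0$, and call the resulting set $X_0$.
Then $G_0-X_0$ has no $H$ minor. Indeed, otherwise we could subdivide a model and extend each branch set by $q$ steps along the paths representing the edges of $H$.
This would give a $q$-fat model at distance at least $m/2>g$ from $X$.

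If $H$ is planar and has a cycle, take for $G_0$ an $n$-vertex graph of girth $\Omega(\log n)$ and treewidth $\Omega(n)$; see~\cite{chjr}.
Then $|X|=\Omega(n)$, while $G$ has only $O(n/\log n)$ disjoint cycles.
If $H$ is a non-planar complete bipartite graph, then it has minimum degree at least three, so disjoint models in $G$ yield disjoint models in $G_0$.
The examples of~\cite{rs} then show that $H$ does not have the coarse Erdős--Pósa property.

To find small thetas, we use a variant of the ball-growing argument of Fiorini et al.~\cite{fjtw}.
\begin{lemma}\label{lemma-dense}
Let $\Gamma$ be a loopless directed multigraph with $n\ge 1$ vertices and at least $8tn$ arcs. Then there exist a vertex $v$, a set of $t$ arcs with tail $v$,
and a tree in the underlying multigraph of $\Gamma-v$ that contains the heads of these arcs and has at most $t\log(4n)$ vertices.
\end{lemma}
\begin{proof}
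If $t$ arcs have the same tail and the same head, then a one-vertex tree suffices. Assume this is not the case.
Repeatedly delete vertices incident with fewer than $8t$ arcs. This cannot delete all vertices, and so we can assume that each vertex is incident with at least $8t$ arcs.

Fix a vertex $o$, and let $S_j$ be the set of vertices at distance at most $j$ from $o$ in the underlying multigraph.
There exists $j\le\log n$ with $|S_{j+1}|\le 2|S_j|$. At least $4t|S_j|\ge 2t|S_{j+1}|$ arcs have both ends in $S_{j+1}$.
Consider a breadth-first search tree on $S_{j+1}$ rooted at $o$. If the head of an arc is a descendant of its tail, then it is a child of the tail,
and there are at most $(t-1)|S_{j+1}|$ such arcs. Consequently, some vertex $v$ is the tail of $t$ arcs whose heads lie in $S_{j+1}$ and are not descendants of $v$.
The tree paths from these heads to $o$ avoid $v$, and their union has at most $t(j+2)\le t\log(4n)$ vertices.
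\end{proof}

From now on, $t\ge 2$ and $r\ge 1$ are fixed integers, and a \emph{theta} means a $(t,r)$-theta.

\section{Domination}

In this section we round the covering program.

\begin{theorem}\label{thm-dom}
If $\FF$ is a non-empty $(t,r)$-rich family and $R\ge r$ is an integer, then
$$\dom_{4R+4r}(\FF)\le 320\,t^3\log\bigl(56t^2\dom^\star_R(\FF)\bigr)\,\alpha_r(\FF).$$
\end{theorem}

Let $K=\dom^\star_R(\FF)\ge 1$, and set
$$\rho=2R+2r,\qquad T=16t,\qquad L=320\,t^3\log(56t^2K).$$
Note that $\rho\ge 4r$. Consider a non-empty subfamily $\MM\subseteq\FF$, and let $U$ be the union of its members. The \emph{cost} of a set $S\subseteq V(G)$ is
$$c(S)=\dom_{2\rho}\bigl(\{M\in\MM:\dist(M,S)\le\rho\}\bigr).$$
The cost is monotone and subadditive, and a path of length at most $\rho$ has cost at most $1$.
In particular, adding a vertex raises the cost by at most $1$. So every connected set of cost at least $T$ has a connected subset of cost exactly $T$.

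Fix a maximal collection of connected subsets of $U$ that have cost exactly $T$ and are pairwise at distance greater than $\rho$. We call these sets \emph{pieces}.
By maximality, the following holds.
\begin{itemize}
\item[(MAX)] Every connected subset of $U$ at distance greater than $\rho$ from all pieces has cost less than $T$.
\end{itemize}

Let $Q$ and $Q'$ be distinct pieces. An \emph{arm} with \emph{tail} $Q$ and \emph{head} $Q'$ is a set $A$ that is the union of $Q$,
a shortest path to $Q$ from a vertex $a$ with $\dist(a,Q)=r$, and a connected set $A^+$ containing $a$ and $Q'$, such that
\begin{itemize}
\item $A^+$ is at distance at least $r$ from every piece other than $Q'$, and
\item $c(A)\le 5T$ and $A\subseteq N_{\rho/2}[U]$.
\end{itemize}
The vertex $a$ is the \emph{start} of the arm and $A^+$ is its \emph{outer part}. An arm is connected and $A\setminus A^+\subseteq N_r[Q]$.
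Hence $A$ is at distance at least $r$ from every piece other than its tail and head.

\begin{lemma}\label{lemma-arms}
If every member of $\MM$ has cost greater than $T$, then each piece $Q$ is the tail of $T$ arms whose starts are pairwise at distance greater than $3r$.
\end{lemma}
\begin{proof}
It suffices to find, for any set $W$ of fewer than $T$ vertices, an arm with tail $Q$ whose start is at distance greater than $3r$ from $W$.

Since $c(Q)>|W|$, there exists $M\in\MM$ with $\dist(M,Q)\le\rho$ and $\dist(M,W)>2\rho$.
Since $c(M)>c(Q)$, there exists $M'\in\MM$ with $\dist(M',M)\le\rho$ and $\dist(M',Q)>\rho$.
By (MAX), $M'$ is within distance $\rho$ of some piece, and this piece is not $Q$.

Thus there is a sequence $u_0,\ldots,u_m$ formed by a path in $G[M]$ followed by a path in $G[M']$, with the following properties.
The vertex $u_0$ is within distance $\rho$ of $Q$, the vertex $u_m$ is within distance $\rho$ of another piece, and the \emph{gap}
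between the end of the first path and the beginning of the second has length at most $\rho$.
Let $j$ be the first index such that $u_j$ is within distance $\rho$ of a piece other than $Q$. Let $i\le j$ be the last index such that $\dist(u_i,Q)\le\rho$.
Then $u_i\in M$.

Let $P$ be the walk that follows a shortest path from $Q$ to $u_i$, continues through $u_i,\ldots,u_j$, and ends with a shortest path from $u_j$ to a nearest piece other than $Q$.
If the gap occurs between $u_i$ and $u_j$, we fill it by a shortest path.
The vertices $u_{i+1},\ldots,u_{j-1}$ form at most two connected sets, to which (MAX) applies.
The rest of $P$ is covered by at most three paths of length at most $\rho$ with both ends in $U$. Hence $c(P)\le 2T+1$ and $P\subseteq N_{\rho/2}[U]$.

We claim that every vertex of $P\cap N_r[Q]$ is within distance $\rho$ of $M$. None of $u_{i+1},\ldots,u_{j-1}$ belongs to $N_r[Q]$.
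The initial path and the path filling the gap each have an end in $M$, and so does the final path if $u_j\in M$.
If $u_j\in M'$, then both ends of the final path are at distance greater than $\rho$ from $Q$, and so this path avoids $N_{\rho/2}[Q]$. This proves the claim.

Let $b$ be the first vertex of $P$ within distance $r$ of a piece $Q'\neq Q$, and let $a$ be the last vertex before $b$ within distance $r$ of $Q$.
Pieces are more than $4r$ apart. Hence $\dist(a,Q)=\dist(b,Q')=r$, and the subwalk from $a$ to $b$ is at distance at least $r$ from every piece.
Let $A^+$ consist of this subwalk, a shortest path from $b$ to $Q'$, and $Q'$. Let $A$ consist of $A^+$, a shortest path from $a$ to $Q$, and $Q$.
Then $c(A)\le (2T+1)+2+2T\le 5T$, and $A$ is an arm. By the claim, $\dist(a,W)>\rho>3r$.
\end{proof}

Call a set $F\in\FF$ \emph{cheap} if $F\subseteq N_{\rho-r}[U]$ and $c(F)\le L$. A cheap set does not have to belong to $\MM$.
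The at most $L$ vertices witnessing its cost play the role of the inneighbors in~\cite{dvorak}.

\begin{lemma}\label{lemma-cheap}
There exists a cheap set.
\end{lemma}
\begin{proof}
Suppose not. Then every member of $\MM$ has cost greater than $L\ge T$. Hence the number $n$ of pieces is positive, and Lemma~\ref{lemma-arms} applies.
Fix $T$ arms for each piece as in that lemma; only these $16tn$ arms will be considered. The definition of a theta gives the following.
\begin{itemize}
\item[(THETA)] Let $A_1,\ldots,A_t$ be arms with a common tail $Q$ and distinct starts. If $C$ is a connected set containing $A_1^+,\ldots,A_t^+$ and $\dist(C,Q)\ge r$,
then $C\cup A_1\cup\cdots\cup A_t$ is a theta.
\end{itemize}

Let $h=t\log(4n)$. We first show that
\begin{equation}\label{eq-small}
\text{among any $8tn$ arms, there are at most $2h$ whose union is a theta.}
\end{equation}
View the arms as arcs of a directed multigraph on the pieces. Lemma~\ref{lemma-dense} gives arms $A_1,\ldots,A_t$ with a common tail $Q$,
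and a tree with at most $h$ vertices that contains their heads and avoids $Q$.
Apply (THETA) to the union $C$ of $A_1^+,\ldots,A_t^+$ and the arms forming the edges of the tree. This uses at most $t+h-1\le 2h$ arms, which proves (\ref{eq-small}).

Since $\FF$ is rich, it follows that some member of $\FF$ is contained in $N_{\rho/2}[U]$ and has cost at most $10Th$. This member is not cheap, and so
\begin{equation}\label{eq-large}
h>\frac{L}{10T}=2t^2\log(56t^2K).
\end{equation}

We now use the linear program to contradict (\ref{eq-large}). Let $x$ be an optimal solution to the program defining $\dom^\star_R(\FF)$, and write $x(S)=\sum_{v\in S}x_v$.
An arm $A$ is \emph{loaded} if $x(N_R[A])\ge 1/(2h)$. If $8tn$ arms were not loaded, then (\ref{eq-small}) would give $F\in\FF$ with $x(N_R[F])<1$, which is impossible.
Thus more than $8tn$ arms are loaded. Each piece is the tail of $16t$ arms, and hence more than $7n/16$ pieces are tails of at least $t$ loaded arms.

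Call such a piece $Q$ \emph{good} if moreover $x(N_{\rho/2}[Q])<1/(4h)$. The sets $N_{\rho/2}[Q]$ are pairwise disjoint, so there are more than $7n/16-4hK$ good pieces.
For each good piece $Q$, select loaded arms $A^Q_1,\ldots,A^Q_t$ with tail $Q$, and put
$$Y^Q_i=N_R\bigl[A^Q_i\bigr]\setminus N_{\rho/2}[Q]\qquad\text{and}\qquad Y^Q=Y^Q_1\times\cdots\times Y^Q_t.$$
Note that $x(Y^Q_i)\ge 1/(4h)$ for each $i$.

We claim that each tuple $(v_1,\ldots,v_t)$ belongs to $Y^Q$ for at most $t+1$ good pieces $Q$.
Otherwise, let $Q'$ be one of these pieces, and let $Q$ be another one that is not the head of any of $A^{Q'}_1,\ldots,A^{Q'}_t$.
For each $i$, join $v_i$ to $A^Q_i$ and to $A^{Q'}_i$ by paths of length at most $R$.
Since $\dist(v_i,Q)>\rho/2=R+r$, both paths avoid $N_r[Q]$. In particular, the first one ends in the outer part of $A^Q_i$.

Let $C$ be the union of these $2t$ paths, the outer parts of the arms $A^Q_i$, and the arms $A^{Q'}_i$.
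The set $C$ is connected, because all the arms $A^{Q'}_i$ contain $Q'$. It is also at distance at least $r$ from $Q$.
By (THETA), we obtain a theta of cost at most $10tT+2t\le L$ that is contained in $N_{\rho/2+R}[U]=N_{\rho-r}[U]$.
This theta contains a cheap set. The contradiction proves the claim.

We finish by double counting in the manner of Kővári, Sós and Turán~\cite{kst}.
Give each tuple $(v_1,\ldots,v_t)$ the weight $x_{v_1}\cdots x_{v_t}$. The total weight is $K^t$, and each set $Y^Q$ has weight at least $(4h)^{-t}$.
By the claim, there are at most $(t+1)(4hK)^t$ good pieces. Therefore $7n/16<(t+2)(4hK)^t$, and since $t\ge 2$,
$$4n\le 10(t+2)(4hK)^t\le(28hK)^t.$$
Using $\log z\le z$, we get
$$h\le t^2\log(28hK)=t^2\log\frac{h}{2t^2}+t^2\log(56t^2K)\le\frac{h}{2}+t^2\log(56t^2K),$$
contrary to (\ref{eq-large}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dom}]
Let $\MM_1=\FF$. While $\MM_i$ is non-empty, let $F_i$ be a cheap set for $\MM=\MM_i$, and let $\MM_{i+1}$ consist of the members of $\MM_i$ at distance greater than $\rho$ from $F_i$.
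Some set $X_i$ of size at most $L$ $2\rho$-dominates $\MM_i\setminus\MM_{i+1}$.

If $j>i$, then each vertex of $F_j$ is within distance $\rho-r$ of a member of $\MM_{i+1}$, and so $\dist(F_i,F_j)>r$.
Thus the process stops after at most $\alpha_r(\FF)$ steps. The union of the sets $X_i$ has size at most $L\alpha_r(\FF)$ and $2\rho$-dominates $\FF$.
\end{proof}

\section{Independence}

It remains to round the packing program. Given a probability distribution $\lambda$ on a family $\sS$ of connected sets, define the \emph{degree} of a set $X\subseteq V(G)$ by
$$\deg_\lambda(X)=\lambda\bigl(\{S\in\sS:\dist(S,X)\le 2r\}\bigr).$$
We say that $\lambda$ is \emph{$\varepsilon$-spread} if $\lambda(\{S:\dist(S,v)\le 5r\})\le\varepsilon$ for every vertex $v$.
In this case, each path of length at most $2r$ has degree at most $\varepsilon$.

In a fractional packing, any two members can be close to each other. We therefore shrink the members until their degrees are small and roughly equal.
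Shrinking one set changes the degrees of the others, so we make all choices simultaneously using Kakutani's theorem~\cite{kakutani}.
This theorem concerns a map $\Phi$ with closed graph that assigns to each point of a non-empty compact convex set $\Lambda\subseteq\mathbb{R}^m$ a non-empty convex subset of $\Lambda$.
It states that $\lambda\in\Phi(\lambda)$ for some $\lambda\in\Lambda$.

\begin{lemma}\label{lemma-fix}
Let $\FF$ be a family of connected sets and let $0<\varepsilon\le\delta$. If $\alpha^\star_{10r}(\FF)\ge 1/\varepsilon$, then there is an $\varepsilon$-spread
distribution $\lambda$ on connected sets such that each set $S$ in its support satisfies $\deg_\lambda(S)\le 2\delta$, and either $S\in\FF$ or $\deg_\lambda(S)\ge\delta$.
\end{lemma}
\begin{proof}
Normalizing an optimal solution to the packing program gives an $\varepsilon$-spread distribution $\mu$ on $\FF$.
Let $\Lambda$ be the polytope of distributions on pairs $(M,S)$, where $M\in\FF$ and $S$ is a connected subset of $M$, whose marginal on $M$ is $\mu$.
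We regard each $\lambda\in\Lambda$ also as a distribution of the set $S$. As such, it is $\varepsilon$-spread.

Call $(M,S)$ \emph{$\lambda$-suitable} if $\deg_\lambda(S)\le 2\delta$, and either $S=M$ or $\deg_\lambda(S)\ge\delta$. Every $M$ belongs to a $\lambda$-suitable pair.
Indeed, grow a connected subset of $M$ one vertex at a time, and stop when its degree reaches $\delta$ or it becomes equal to $M$. Each step raises the degree by at most $\varepsilon\le\delta$.

Let $\Phi(\lambda)$ consist of the elements of $\Lambda$ supported on $\lambda$-suitable pairs. This set is non-empty and convex.
For each of the finitely many pairs, being $\lambda$-suitable is a closed condition on $\lambda$, and hence $\Phi$ has closed graph. Any $\lambda\in\Phi(\lambda)$ is as required.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{lemma-cheap}.

\begin{lemma}\label{lemma-light}
Let $\FF$ be $(t,r)$-rich, let $0<\delta\le 1$ and $\varepsilon=\delta^2/(128t)$, and let $\lambda$ be a distribution with the properties stated in Lemma~\ref{lemma-fix}.
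If $\WW$ is a subfamily of the support of $\lambda$ with $\lambda(\WW)\ge 7/8$, then there exists $F\in\FF$ such that $F\subseteq N_r\bigl[\bigcup\WW\bigr]$ and $\deg_\lambda(F)\le 7t\delta$.
\end{lemma}
\begin{proof}
If $\WW$ contains a member of $\FF$, then we take it as $F$. Hence, assume that all sets in $\WW$ have degree at least $\delta$.
Call two sets \emph{close} if their distance is at most $2r$. For families $\mathcal{A}$ and $\mathcal{B}$, let $e(\mathcal{A},\mathcal{B})$ be the sum of $\lambda(S)\lambda(S')$
over the close pairs $(S,S')\in\mathcal{A}\times\mathcal{B}$, including the pairs with $S=S'$.
The sets of the support outside $\WW$ have total weight at most $1/8$, and each has degree at most $2\delta$. Thus
$$e(\WW,\WW)\ge\tfrac78\delta-\tfrac18\cdot2\delta=\tfrac58\delta.$$

Repeatedly discard a set $S$ if the remaining sets close to it have total weight less than $\delta/4$. Each step lowers the sum by at most $\lambda(S)\delta/2$.
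Hence we end with a non-empty family $\WW'\subseteq\WW$ in which every set is close to members of $\WW'$ of total weight at least $\delta/4$.

Choose $S_0\in\WW'$. Since $\varepsilon\le\delta/16$, by growing a connected subset of $S_0$ we find a connected set $Z\subseteq S_0$ such that the family
$\NN$ of members of $\WW'$ close to $Z$ satisfies
$$\delta/16\le\lambda(\NN)\le\delta/8.$$
Each set in $\NN$ is close to members of $\WW'\setminus\NN$ of total weight at least $\delta/8$. Therefore $e(\NN,\WW'\setminus\NN)\ge\delta^2/128=t\varepsilon$.
By averaging, there exists $S'\in\WW'\setminus\NN$ such that the family $\NN'$ of members of $\NN$ close to $S'$ has weight at least $t\varepsilon$. Note that $\dist(Z,S')>2r$.

For $i=1,\ldots,t$, we choose a set $S_i\in\NN'$ and a vertex $a_i$ as follows. Since $\lambda$ is $\varepsilon$-spread, some $S_i\in\NN'$ is at distance greater than $5r$ from $a_1,\ldots,a_{i-1}$.
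Let $P_i$ be a walk from $Z$ to $S'$ formed by a shortest path from $Z$ to $S_i$, a path in $G[S_i]$, and a shortest path from $S_i$ to $S'$.
Let $a_i$ be the last vertex of $P_i$ in $N_r[Z]$. Then $\dist(a_i,Z)=r$ and $\dist(a_i,S_i)\le 2r$. Hence $a_i$ is at distance greater than $3r$ from $a_1,\ldots,a_{i-1}$.

Let $C$ be the union of $S'$ and the subwalks of $P_i$ from $a_i$ to $S'$, for $i=1,\ldots,t$. The sets $Z$ and $C$, together with shortest paths from the vertices $a_i$ to $Z$, form a theta.
This theta is covered by the sets $S',S_0,\ldots,S_t$ and by $3t$ paths of length at most $2r$, all of which lie in $N_r\bigl[\bigcup\WW\bigr]$.
Its degree is at most $2(t+2)\delta+3t\varepsilon\le 7t\delta$, and it contains a member of $\FF$.
\end{proof}

\begin{theorem}\label{thm-ind}
Let $k$ be a positive integer. If $\FF$ is $(t,r)$-rich and $\alpha^\star_{10r}(\FF)\ge 2^{19}t^3k^2$, then $\alpha_r(\FF)\ge k$.
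\end{theorem}
\begin{proof}
Let $\delta=1/(56tk)$ and $\varepsilon=\delta^2/(128t)$. Then $1/\varepsilon<2^{19}t^3k^2$, and so Lemma~\ref{lemma-fix} gives a distribution $\lambda$.

Suppose that we have found $j<k$ members $F_1,\ldots,F_j$ of $\FF$, each of degree at most $7t\delta$.
Let $\WW$ consist of the sets in the support of $\lambda$ at distance greater than $2r$ from all of them. Then $\lambda(\WW)\ge 1-7t\delta k=7/8$.
Lemma~\ref{lemma-light} gives $F_{j+1}\in\FF$ of degree at most $7t\delta$ that is contained in $N_r\bigl[\bigcup\WW\bigr]$.
This set is at distance greater than $r$ from $F_1,\ldots,F_j$. After $k$ steps, we have an $r$-independent subfamily of size $k$.
\end{proof}

Theorem~\ref{thm-summary} follows from Observation~\ref{obs-dual}, Theorem~\ref{thm-ind} with $k=\alpha_r(\FF)+1$, and Theorem~\ref{thm-dom} with $R=5r$.
It has the following consequence. By Lemma~\ref{lemma-rich} and since $r\ge d$, this consequence implies Theorem~\ref{thm-main}.

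\begin{corollary}
If $\FF$ is $(t,r)$-rich and $\alpha_r(\FF)<k$, then
$$\dom_{24r}(\FF)\le 6000\,t^3k\log(tk).$$
\end{corollary}
\begin{proof}
We can assume that $\FF$ is non-empty, and thus $k\ge 2$ and $\log(tk)\ge 2$. By Theorem~\ref{thm-summary},
$$\dom_{24r}(\FF)\le 320\,t^3k\log\bigl(2^{25}t^5k^2\bigr)\le 320\,t^3k\cdot 18\log(tk).\qedhere$$
\end{proof}

\end{document}
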